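\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\RR{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Uniqueness of self-similar profiles and convergence to
  self-similarity for Smoluchowski's coagulation equation with product
  kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that Smoluchowski's equation with the product kernel
  $2(xy)^{\lambda/2}$ has exactly one self-similar profile of each
  mass, for every homogeneity $0<\lambda<1$. In the same range we show
  that the profile is asymptotic to an explicit multiple of
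  $y^{-1-\lambda}$ as $y\to0$, as predicted by van Dongen and Ernst.
  For the kernels $x^\alpha y^\beta+x^\beta y^\alpha$ with
  $\alpha,\beta>0$ and $\alpha+\beta$ small we also prove the scaling
  hypothesis: every solution with finite mass and a finite moment of
  order $\alpha+\beta$ converges to the profile. The convergence is
  exponential in self-similar variables when the second moment is
  finite. The proofs rest on quadratic inequalities for Laplace
  transforms, whose weights are built from the solutions themselves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Smoluchowski's equation with a product kernel}

Let $f(t,y)$ be the density of clusters of size $y>0$ at time $t$ in a
system where clusters of sizes $x$ and $y$ merge at a rate $a(x,y)$.
Its evolution is given by Smoluchowski's equation,
\begin{equation}
  \label{eq:coag}
  \partial_t f(y)
  = \frac12\int_0^y a(x,y-x)f(x)f(y-x)\,dx
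  - f(y)\int_0^\infty a(x,y)f(x)\,dx .
\end{equation}
We consider the kernels
\begin{equation}
  \label{eq:kernel}
  a(x,y)=x^\alpha y^\beta+x^\beta y^\alpha,
  \qquad 0<\alpha\le\beta,\qquad \lambda:=\alpha+\beta ,
\end{equation}
which are the standard examples of \emph{class I} in the terminology
of \cite{vDE,Ley}. Our main case is the \emph{product kernel},
$\alpha=\beta$.

For $\lambda<1$ the mass $\int_0^\infty yf\,dy$ is conserved. The
\emph{scaling hypothesis} asserts that there is a single self-similar
profile of each mass, and that it describes the solutions of that mass
at large times. Profiles for the kernels \eqref{eq:kernel} were
constructed by Fournier and Lauren\c{c}ot \cite{FL05}; see also
\cite{EMR} for other kernels. Our principal result settles their
uniqueness for the product kernel.

\begin{thm}
  \label{thm:intro}
  Take $0<\lambda<1$ and $a(x,y)=2(xy)^{\lambda/2}$. For each $\rho>0$
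  there is exactly one self-similar profile $g_\rho$ of mass $\rho$,
  in the sense of Definition~\ref{dfn:profile}. It satisfies
  \begin{equation}
    \label{eq:limit}
    \lim_{y\to0} y^{1+\lambda}g_\rho(y)
    = h_\lambda
    := \frac{\lambda\,\Gamma(2-\lambda)}{4\,\Gamma(1-\lambda/2)^2}.
  \end{equation}
\end{thm}

For small $\lambda$ we also show that the profile attracts the
solutions of \eqref{eq:coag}, for all the kernels \eqref{eq:kernel}
(Theorem~\ref{thm:global}).

For the constant kernel, uniqueness and convergence follow from the
explicit solution of the Laplace transform of the equation \cite{MP}.
Ca\~nizo, Mischler and Mouhot \cite{CMM} obtained rates of convergence
in that case through a spectral gap, with a view to other kernels.
Kernels of homogeneity zero which are close to a constant have since
been treated by perturbation: see \cite{NTV} for uniqueness, and
\cite{CT} for convergence under bounded perturbations. Partial
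uniqueness results for $x^\alpha y^\beta+x^\beta y^\alpha$ with
$\alpha\le0$ are given in \cite{CM}. The result closest to ours is due
to Lauren\c{c}ot \cite{Lau}, who proved uniqueness for
$2(xy)^{\lambda/2}$ with $\lambda<0$. To our knowledge, neither
uniqueness nor convergence was known for any kernel of the form
\eqref{eq:kernel} with $\lambda<1$.

The difficulty in class I comes from small sizes. Niethammer and
Vel\'azquez \cite{NV}, improving on \cite{EM}, showed for a class of
kernels containing the product kernel that $y^{1+\lambda}g(y)$ stays
between two positive constants near $y=0$. Hence the moment of order
$\lambda/2$, on which the proof in \cite{Lau} is based, is infinite,
and so are both integrals in \eqref{eq:coag}. Moreover, simulations
\cite{Lee} and the formal analysis of McLeod, Niethammer and
Vel\'azquez \cite{MNV} indicate that $y^{1+\lambda}g(y)$ oscillates,
with peaks of relative height $1/\lambda$ when $\lambda$ is small.
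Uniqueness is conjectured in \cite{MNV}. The limit \eqref{eq:limit}
was predicted in \cite{vDE}, and is left open in \cite{NV}.

\subsection{The self-similar equation}

A mass-conserving self-similar solution has the form
$s(t)^{-2}g(y/s(t))$, where $s'$ is a constant multiple of
$s^\lambda$. Multiplying $g$ by a constant, we may take
$s'=s^\lambda$. The equation for $g$ is then written in terms of the
flux of mass, as in \cite{FL05,NV}:
\begin{equation}
  \label{eq:profile}
  y^2g(y)=\int_0^y\!\!\int_{y-x}^\infty x\,a(x,z)\,g(x)g(z)\,dz\,dx .
\end{equation}
We write $M_k[g]:=\int_0^\infty y^kg(y)\,dy$, and use the same
notation for measures.

\begin{dfn}
  \label{dfn:profile}
  For $\lambda<1$, a \emph{self-similar profile} of mass $\rho>0$ is a
  measurable function $g\ge0$ on $(0,\infty)$ with $M_1[g]=\rho$ which
  satisfies \eqref{eq:profile} for almost every $y$.
\end{dfn}

We always take the representative of $g$ for which \eqref{eq:profile}
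holds at every $y$. If $g$ solves \eqref{eq:profile} and $r>0$, then
so does
\begin{equation}
  \label{eq:scaling}
  g^r(y):=r^{1+\lambda}g(ry),
  \qquad\text{and}\qquad
  M_k[g^r]=r^{\lambda-k}M_k[g].
\end{equation}
By \cite{FL05}, every kernel \eqref{eq:kernel} with $\lambda<1$ has a
profile. By \eqref{eq:scaling} it has one of each mass.

\begin{dfn}
  A \emph{solution} of \eqref{eq:coag} with mass $\rho$ is a family
  $(f(t))_{t\ge0}$ of nonnegative measures on $(0,\infty)$ with the
  following properties. The measure $yf(t,dy)$ has total mass $\rho$
  and is narrowly continuous in $t$, and
  \begin{equation}
    \label{eq:weak}
    \frac{d}{dt}\int\phi\,f
    =\frac12\iint a(x,y)\big(\phi(x+y)-\phi(x)-\phi(y)\big)f(dx)f(dy)
  \end{equation}
  for all $\phi\in\mathcal C^2([0,\infty))$ with $\phi(0)=0$ and
  $\phi,\phi',\phi''$ bounded.
\end{dfn}

We refer to \cite{EM,FL06} for the Cauchy problem; our results apply
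to any solution in this sense. For $\lambda<1$ we pass to self-similar
variables by setting
\begin{equation}
  \label{eq:change}
  s(t):=\big(1+(1-\lambda)t\big)^{\frac1{1-\lambda}},
  \quad \tau:=\log s(t),
  \quad g(\tau,y):=s(t)^2f\big(t,s(t)y\big),
\end{equation}
with the usual interpretation for measures.

\subsection{Main results}

Theorem~\ref{thm:intro} follows from the next two results, since every
profile for the product kernel has a finite moment of order $1+\beta$
(Lemma~\ref{lem:moment}).

\begin{thm}
  \label{thm:unique}
  Take $0<\alpha=\beta\le1/2$. Let $g,\tilde g\ge0$ be two nonzero
  solutions of \eqref{eq:profile} with finite moments of order
  $1+\beta$. Then $\tilde g=g^r$ for some $r>0$.
\end{thm}

\begin{thm}
  \label{thm:origin}
  Take $0<\alpha=\beta\le1/2$. Every nonzero solution $g\ge0$ of
  \eqref{eq:profile} with $M_{1+\beta}[g]<\infty$ satisfies
  $y^{1+\lambda}g(y)\to h_\lambda$ as $y\to0$.
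\end{thm}

\begin{rem}
  These statements include $\lambda=1$. In that case a solution of
  \eqref{eq:profile} corresponds to $f=e^{-2t}g(e^{-t}y)$, a travelling
  wave in the variable $\log y$ of the kind studied formally in
  \cite{HNV}. Thus for $a=2\sqrt{xy}$ there is, up to translations, at
  most one such wave with a finite moment of order $3/2$, and it
  satisfies $y^2g(y)\to1/(4\pi)$ as $y\to0$.
\end{rem}

To state our convergence result we introduce, for $\epsilon>0$, the
norm
\begin{equation}
  \label{eq:norm}
  \norm{h}_\epsilon^2
  :=\int_0^\infty\Big(\int_0^\infty(1-e^{-py})\,h(dy)\Big)^2
  \max\{p^\epsilon,p^{-\epsilon}\}\,\frac{dp}{p^3}.
\end{equation}

\begin{thm}
  \label{thm:global}
  There are absolute constants $\lambda_0,\epsilon>0$ such that the
  following holds for every kernel \eqref{eq:kernel} with
  $\lambda\le\lambda_0$. There is exactly one profile $g_\rho$ of each
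  mass $\rho>0$. Every solution $f$ of \eqref{eq:coag} with mass
  $\rho$ and $M_\lambda[f(0)]<\infty$ satisfies
  \begin{equation}
    \label{eq:conv}
    \lim_{t\to\infty}\ \sup_{y>0}
    \abs{\int_{(0,\,s(t)y]}x\,f(t,dx)-\int_0^yx\,g_\rho(x)\,dx}=0 .
  \end{equation}
  If in addition $M_2[f(0)]<\infty$, and the mass is normalized to
  $\rho=1$, then
  \begin{equation}
    \label{eq:rate}
    \norm{g(\tau)-g_\rho}_\epsilon
    \le e^{-\epsilon\tau/4}\norm{f(0)-g_\rho}_\epsilon<\infty
    \qquad(\tau\ge0).
  \end{equation}
\end{thm}

\begin{rem}
  The initial datum need not be close to the profile. Any measure with
  finite mass and a finite number of clusters is allowed, for instance
  a Dirac mass. On the other hand, the values of $\lambda_0$ and
  $\epsilon$ given by the proof are very small, and we do not prove
  convergence for $\lambda_0<\lambda<1$. Theorems~\ref{thm:intro},
  \ref{thm:unique} and \ref{thm:origin} involve no smallness
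  assumption.
\end{rem}

Let us describe the proofs. We test the equation with $1-e^{-py}$, as
in \cite{MP}. The transformed equation is not solvable for our
kernels, and we use it only to obtain estimates; Laplace transforms
are used in this way in \cite{NTV}, and contraction in norms based on
them is proved for solvable kernels in \cite{CLT}.

For uniqueness we take from \cite{Lau} the idea of using the scaling
\eqref{eq:scaling} to match a moment other than the mass. Here the
right moment is that of order $1+\beta$. The difference of two
profiles then yields a function $V(p)$ which vanishes at $0$ and at
$\infty$, and solves
\[
  -\Gamma(2-\beta)\,V'=p^{-1-\beta}S(p)\,\Lambda V .
\]
The operator $\Lambda$ is explicit and commutes with dilations, while
$S$ depends on the two profiles. Our main inequality says that
$\Lambda$ is coercive for the weight $p^{-1-\beta}S$ whenever $S$ is
nondecreasing and $S/p$ is nonincreasing. These two properties follow
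from the positivity of the profiles alone, so no information on their
oscillations is needed.

The limit \eqref{eq:limit} is obtained by comparing two integrals over
$\log p$. One is bounded above by a linear identity, and the other is
bounded below by an energy estimate. Theorem~\ref{thm:global} uses a
second quadratic inequality, together with a lower bound on the
profile which is uniform as $\lambda\to0$.

Section~\ref{sec:ineq} contains the two inequalities, and does not use
the equation. Theorem~\ref{thm:unique} is proved in
Section~\ref{sec:unique}, Theorems~\ref{thm:origin} and
\ref{thm:intro} in Section~\ref{sec:origin}, and
Theorem~\ref{thm:global} in Section~\ref{sec:global}.

\section{Functional inequalities}
\label{sec:ineq}

\subsection{Some notation}

Integrals without limits are over $(0,\infty)$, and $K$ denotes a
finite constant which may change from line to line. For a nonnegative
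measure $g$, $p>0$ and $0\le\gamma<1$ we set $b_p(y):=1-e^{-py}$ and
\begin{gather*}
  A_\gamma[g](p):=\int y^\gamma b_p(y)\,g(dy),
  \qquad B[g]:=A_0[g],
  \\
  R[g](p):=\int\big(1-(1+py)e^{-py}\big)\,g(dy).
\end{gather*}
We drop the argument $g$ when it is clear. If $R$ is finite, then
\begin{equation}
  \label{eq:Rprime}
  R(0+)=0,\qquad R'(p)=p\int y^2e^{-py}\,g(dy).
\end{equation}
If $g$ has finite mass, then $R=B-pB'$, the function $B/p$ decreases
from $M_1$ to $0$, and $(B/p)'=-R/p^2$. Since $b_p(y)\le(py)^\theta$
for $0\le\theta\le1$, we also have
\begin{equation}
  \label{eq:Amoment}
  A_\gamma(p)\le M_{\gamma+\theta}\,p^\theta\qquad(0\le\theta\le1).
\end{equation}

We call $S:(0,\infty)\to(0,\infty)$ \emph{admissible} if $S$ is
nondecreasing and $S(p)/p$ is nonincreasing. Each $A_\gamma[g]$ which
is finite and not zero is admissible, and so are positive combinations
of such functions.

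The following fact will be used twice. Let $\mu\ge0$ be nonincreasing
and $Y\in\mathcal C^1(0,\infty)$. If $\mu YY'$ is integrable and
$\mu Y^2\to0$ at $0$, then
\begin{equation}
  \label{eq:monotone}
  \int\mu\,YY'\,dp\ge0 .
\end{equation}
Indeed, an integration by parts shows that the integral over
$(p_0,p_1)$ is at least $-\frac12\mu(p_0)Y(p_0)^2$.

\subsection{Relations between the transforms}

Fix $0<\beta\le1/2$ and write
$1-(1-t)^{1-\beta}=\sum_{j\ge1}c_jt^j$, so that
\begin{equation}
  \label{eq:cj}
  c_1=1-\beta,\qquad
  c_j=\frac{\beta(1-\beta)}{j!}\prod_{i=1}^{j-2}(i+\beta)
  \quad(j\ge2),\qquad \sum_{j\ge1}c_j=1 .
\end{equation}
We define two positive functions, $k$ on $(0,\infty)$ and $n$ on
$(1,\infty)$, by
\[
  k(r):=
  \begin{cases}
    \beta r&\text{if }r\le1,\\
    \sum_{j\ge1}(j+\beta)c_jr^{1-j}&\text{if }r>1,
  \end{cases}
  \qquad
  n(r):=\sum_{j\ge2}(j-1)(j+\beta)c_jr^{-j}.
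\]
They are related by
\begin{equation}
  \label{eq:kn}
  k(r)=1-\beta^2+\int_r^\infty n(s)\,ds\qquad(r>1).
\end{equation}

\begin{lem}
  \label{lem:AR}
  If $g\ge0$ and $R[g]$ is finite, then
  \begin{equation}
    \label{eq:AR}
    \Gamma(2-\beta)\,p^\beta A_\beta(p)=\int k(r)\,r^{-2-\beta}R(rp)\,dr .
  \end{equation}
\end{lem}

\begin{proof}
  Termwise integration gives, for all $r>0$,
  \[
    \int_r^\infty k(s)s^{-2-\beta}\,ds
    =\frac{r^{1-\beta}-(r-1)_+^{1-\beta}}{r}.
  \]
  Write $R(rp)=\int_0^{rp}R'(q)\,dq$. By Tonelli's theorem, the right
  hand side of \eqref{eq:AR} equals
  \[
    p^\beta\int\big(q^{1-\beta}-(q-p)_+^{1-\beta}\big)\frac{R'(q)}{q}\,dq .
  \]
  We conclude by \eqref{eq:Rprime} and the identity
  \[
    \int\big(q^{1-\beta}-(q-p)_+^{1-\beta}\big)\,y^2e^{-qy}\,dq
    =\Gamma(2-\beta)\,y^\beta b_p(y). \qedhere
  \]
\end{proof}

\begin{dfn}
  For a function $V$ on $(0,\infty)$ we set
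  \begin{equation}
    \label{eq:Lambda}
    \Lambda V(p):=(1-\beta-\beta^2)V(p)+\frac\beta p\int_0^pV
    +\int_1^\infty\big(V(p)-V(rp)\big)n(r)\,dr .
  \end{equation}
\end{dfn}

\begin{lem}
  \label{lem:AV}
  Take $g\ge0$ with $M_{1+\beta}[g]<\infty$, and set
  \[
    V[g](p):=\int_p^\infty R[g](q)\,q^{-2-\beta}\,dq .
  \]
  Then
  \[
    V[g](0)=\frac{\Gamma(1-\beta)}{1+\beta}\,M_{1+\beta}[g],
    \qquad
    \Gamma(2-\beta)\,A_\beta[g](p)=p\,\Lambda V[g](p).
  \]
\end{lem}

\begin{proof}
  By Tonelli's theorem,
  $V(0)=(1+\beta)^{-1}\int R'(q)q^{-1-\beta}\,dq$, and
  \eqref{eq:Rprime} gives the first identity. For the second, we
  rewrite \eqref{eq:AR} as
  \[
    \Gamma(2-\beta)\frac{A_\beta(p)}p
    =-\int k(r)\,\partial_r\big(V(rp)\big)\,dr .
  \]
  The range $r<1$ contributes $-\beta V(p)+\beta\int_0^1V(rp)\,dr$. By
  \eqref{eq:kn} and Tonelli's theorem, the range $r>1$ contributes
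  \[
    (1-\beta^2)V(p)+\int_1^\infty\big(V(p)-V(rp)\big)n(r)\,dr . \qedhere
  \]
\end{proof}

For the evolution problem we need to express $A_\gamma$ in terms of
$B$. For $0<\gamma<1$ put $\kappa_\gamma:=\gamma/\Gamma(1-\gamma)$ and
\[
  m_\gamma(r):=r\big((r-1)^{-1-\gamma}-r^{-1-\gamma}\big)\qquad(r>1),
\]
and define
\begin{multline}
  \label{eq:T}
  T_\gamma u(p):=\kappa_\gamma\int_0^1\big(u(rp)-u(p)\big)r^{-\gamma}\,dr
  \\
  +\kappa_\gamma\int_1^\infty\big(u(p)-u(rp)\big)m_\gamma(r)\,dr .
\end{multline}

\begin{lem}
  \label{lem:AT}
  If $g\ge0$ has finite mass and $U(p):=B(p)/p$, then
  $A_\gamma=p^{1-\gamma}\,T_\gamma U$.
\end{lem}

\begin{proof}
  We have $y^\gamma=\kappa_\gamma\int b_q(y)q^{-1-\gamma}\,dq$ and
  $b_pb_q=b_p+b_q-b_{p+q}$. Hence, with $v(r):=U(rp)-U(p)$,
  \begin{align*}
    A_\gamma(p)
    &=\kappa_\gamma\int\big(B(p)+B(q)-B(p+q)\big)q^{-1-\gamma}\,dq\\
    &=\kappa_\gamma p^{1-\gamma}
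    \int\big(rv(r)-(1+r)v(1+r)\big)r^{-1-\gamma}\,dr .
  \end{align*}
  The function $v$ is smooth and bounded, and $v(1)=0$. So the last
  integral is the limit as $L\to\infty$ of
  \[
    \int_0^Lv(r)r^{-\gamma}\,dr-\int_1^{L+1}v(r)\,r(r-1)^{-1-\gamma}\,dr ,
  \]
  which is $\int_0^1v\,r^{-\gamma}\,dr-\int_1^\infty v\,m_\gamma\,dr$.
\end{proof}

\subsection{Coercivity inequality}

The constant in the next inequality does not depend on the weight $S$.
The growth conditions only serve to make the integrals converge.

\begin{prp}[Coercivity inequality]
  \label{prp:coercive}
  Take $0<\beta\le1/2$. Let $S$ be admissible, with
  $S(p)\le K\min\{p,p^\beta\}$. Let $V\in\mathcal C^1(0,\infty)$
  satisfy $\abs{V}+\abs{pV'}\le K(1+p)^{-1/2}$. Then
  \[
    \int V\,\Lambda V\;S\,p^{-1-\beta}\,dp
    \ \ge\ \frac1{120}\int V^2\,S\,p^{-1-\beta}\,dp .
  \]
\end{prp}

\begin{proof}
  \textbf{Step 1: A numerical bound.} Let us show that
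  \begin{equation}
    \label{eq:number}
    1-\beta-\beta^2-\int_1^\infty(r^{\beta/2}-1)\,n(r)\,dr\ge\frac1{120}.
  \end{equation}
  Integrating termwise,
  \[
    \int_1^\infty(r^{\beta/2}-1)\,n(r)\,dr
    =\frac\beta2\sum_{j\ge2}\frac{j+\beta}{j-1-\beta/2}\,c_j .
  \]
  By \eqref{eq:cj}, every term increases with $\beta$ on $(0,1/2]$, so
  it is enough to consider $\beta=1/2$. In that case
  $\sum_{j\ge2}c_j=1/2$, and the substitution $t=1-s^2$ gives
  \[
    \sum_{j\ge2}\frac{c_j}{j-1}
    =\int_0^1\frac{1-\sqrt{1-t}-t/2}{t^2}\,dt
    =\int_0^1\frac{s\,ds}{(1+s)^2}
    =\log2-\frac12<\frac15 .
  \]
  For $j\ge2$ we have
  \[
    \frac{j+1/2}{j-5/4}\le1+\frac{7}{3(j-1)} .
  \]
  The left hand side of \eqref{eq:number} is therefore at least
  $\frac14-\frac14\big(\frac12+\frac7{15}\big)=\frac1{120}$.

  In particular $\int_1^\infty\min\{r-1,1\}\,n(r)\,dr$ is finite. Since
  $\abs{V(p)-V(rp)}\le K\min\{r-1,1\}$ and $\abs VSp^{-1-\beta}$ is
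  integrable, Fubini's theorem applies in the next step.

  \textbf{Step 2: The nonlocal terms.} Call
  $I:=\int V^2Sp^{-1-\beta}\,dp$ and $Y(p):=\int_0^pV$. The second
  term of \eqref{eq:Lambda} contributes
  \[
    \beta\int Sp^{-2-\beta}\,YY'\,dp .
  \]
  This is nonnegative by \eqref{eq:monotone}, because $Sp^{-2-\beta}$
  is nonincreasing and $Sp^{-2-\beta}Y^2\le Kp^{1-\beta}$.

  For the third term we use that $S$ is nondecreasing. For $r>1$,
  \[
    \int V(rp)^2S(p)p^{-1-\beta}\,dp
    =r^\beta\int V(p)^2S(p/r)p^{-1-\beta}\,dp\le r^\beta I ,
  \]
  and so, by the Cauchy--Schwarz inequality,
  \[
    \int V(p)\big(V(p)-V(rp)\big)S(p)p^{-1-\beta}\,dp
    \ge-(r^{\beta/2}-1)\,I .
  \]
  We integrate this against $n(r)\,dr$, add the contribution
  $(1-\beta-\beta^2)I$ of the first term, and apply \eqref{eq:number}.
\end{proof}

\subsection{Dissipation inequality}

For $0<\epsilon\le1/4$ and $0<\eta<1$ we consider a truncation of the
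weight in \eqref{eq:norm}:
\begin{equation}
  \label{eq:omega}
  \omega(p):=
  \begin{cases}
    \eta^{-2\epsilon}p^\epsilon&\text{if }p\le\eta,\\
    p^{-\epsilon}&\text{if }\eta\le p\le1,\\
    p^\epsilon&\text{if }p\ge1.
  \end{cases}
\end{equation}

\begin{prp}[Dissipation inequality]
  \label{prp:dissipation}
  For each $0<\epsilon\le1/4$ there is $\gamma_0(\epsilon)>0$ such that
  the following holds for $0<\gamma\le\gamma_0$ and $0<\eta<1$. Let $S$
  be admissible, and assume that $Z:=p^{-\gamma}S$ is bounded and that
  $Z(p)\le p^{3/4}$ for $p\le1$. Let $u\in\mathcal C^1(0,\infty)$
  satisfy $\abs u+\abs{pu'}\le K(1+p)^{-3/4}$. Then
  \[
    \int Z\omega\,u\,T_\gamma u\,\frac{dp}p
    \ge\frac14\int Z\omega\,u^2\,\frac{dp}p
    -8\gamma\int\omega\,u^2\,\frac{dp}p .
  \]
\end{prp}

\begin{proof}
  We may assume $\gamma<\epsilon$. Set $W:=Z\omega$ and
  $J:=\int Wu^2\,dp/p$. The integrals in \eqref{eq:T} converge
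  absolutely, with a bound independent of $p$, and $W\abs u/p$ is
  integrable. So we may exchange the order of integration. Note also
  that $\kappa_\gamma\le\gamma$.

  \textbf{Step 1: The range $r<1$.} With
  $Y(p):=\int_0^pu(q)q^{-\gamma}\,dq$, the first term of \eqref{eq:T}
  contributes
  \[
    \kappa_\gamma\int Wp^{2\gamma-2}\,YY'\,dp-\frac{\kappa_\gamma}{1-\gamma}J .
  \]
  The function $Wp^{2\gamma-2}=(S/p)\,\omega p^{\gamma-1}$ is
  nonincreasing, and $Wp^{2\gamma-2}Y^2\le KW\to0$ at $0$. By
  \eqref{eq:monotone}, this contribution is at least $-2\gamma J$.

  \textbf{Step 2: The range $r>1$.} For fixed $r$, the inequality
  $2u(p)u(rp)\le u(p)^2+u(rp)^2$ and a change of variables give
  \begin{equation}
    \label{eq:jump}
    \int W(p)u(p)\big(u(p)-u(rp)\big)\frac{dp}p
    \ge\frac12\int\big(W(p)-W(p/r)\big)u(p)^2\,\frac{dp}p .
  \end{equation}
  Since $S$ is nondecreasing, $Z(p/r)\le r^\gamma Z(p)$. We also have
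  $\omega(p/r)\le r^\epsilon\omega(p)$, and $W(q)\le q^{1/2}$ for
  $q\le1$. Distinguishing the cases $p/r\ge1$ and $p/r<1$ in the second
  line, we obtain
  \begin{align*}
    W(p/r)&\le rW(p)&&(1<r<2),\\
    W(p/r)&\le r^{\gamma-\epsilon}W(p)+(p/r)^{1/2}\,\mathbf 1_{r>p}&&(r\ge2).
  \end{align*}
  Moreover $m_\gamma(r)\le2(r-1)^{-1-\gamma}$ for $r<2$, and the mean
  value theorem gives $r^{-1-\gamma}\le m_\gamma(r)\le8/r$ for $r\ge2$.
  It follows that
  \begin{align*}
    \theta_\gamma
    &:=\kappa_\gamma\int_2^\infty(1-r^{\gamma-\epsilon})m_\gamma\,dr
    -\kappa_\gamma\int_1^2(r-1)m_\gamma\,dr\\
    &\ge\frac1{\Gamma(1-\gamma)}
    \Big(2^{-\gamma}-\frac\gamma\epsilon-\frac{2\gamma}{1-\gamma}\Big),
  \end{align*}
  and that
  \[
    \int_{\max\{2,p\}}^\infty(p/r)^{1/2}m_\gamma(r)\,dr
    \le16\min\{1,p^{1/2}\}\le16\,\omega(p).
  \]
  Integrating \eqref{eq:jump} against $\kappa_\gamma m_\gamma(r)\,dr$,
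  we see that the second term of \eqref{eq:T} contributes at least
  $\frac12\theta_\gamma J-8\gamma\int\omega u^2\,dp/p$.

  The lower bound for $\theta_\gamma$ tends to $1$ as $\gamma\to0$. So
  we can choose $\gamma_0$, depending only on $\epsilon$, such that
  $\frac12\theta_\gamma-2\gamma\ge\frac14$ for $\gamma\le\gamma_0$.
\end{proof}

\section{Uniqueness of the profile}
\label{sec:unique}

We first write \eqref{eq:profile} in terms of the transforms of
Section~\ref{sec:ineq}.

\begin{lem}
  \label{lem:basic}
  Take $0<\alpha\le\beta<1$. Let $g\ge0$ be a nonzero solution of
  \eqref{eq:profile} for which $A_\alpha$ and $A_\beta$ are finite.
  Then
  \begin{equation}
    \label{eq:basic}
    R=A_\alpha A_\beta,\qquad
    A_\alpha(p)\le p^\beta,\qquad A_\beta(p)\le p^\alpha .
  \end{equation}
\end{lem}

\begin{proof}
  Let $\phi(y):=b_p(y)/y$, so that $-y^2\phi'(y)=1-(1+py)e^{-py}>0$. We
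  multiply \eqref{eq:profile} by $-\phi'(y)$, integrate, and
  symmetrize:
  \begin{align*}
    R(p)&=\iint x\,a(x,z)\big(\phi(x)-\phi(x+z)\big)g(x)g(z)\,dx\,dz\\
    &=\frac12\iint a(x,z)\big(b_p(x)+b_p(z)-b_p(x+z)\big)g(x)g(z)\,dx\,dz .
  \end{align*}
  The last bracket equals $b_p(x)b_p(z)$, and so $R=A_\alpha A_\beta$.

  The inequality $1-(1+s)e^{-s}\le\min\{1,s\}(1-e^{-s})$ shows that
  $R\le p^\gamma A_\gamma$ for $\gamma=\alpha,\beta$. Dividing by
  $A_\gamma>0$ gives the two bounds.
\end{proof}

\begin{lem}
  \label{lem:moment}
  If $\alpha=\beta<1/2$, then every profile has
  $M_{1+\beta}[g]<\infty$.
\end{lem}

\begin{proof}
  Suppose that $M_k<\infty$ for some $k\in[1,1+\beta]$. By
  \eqref{eq:Amoment} and \eqref{eq:basic},
  $R(p)\le\min\{M_k^2p^{2k-\lambda},p^\lambda\}$. For $0<l<2$, the
  integral $\int R(p)p^{-1-l}\,dp$ is a positive multiple of $M_l$.
  Hence $M_l<\infty$ for $\lambda<l<2k-\lambda$. Since
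  $2k-\lambda\ge k+(1-\lambda)$, we get from $k=1$ to $k=1+\beta$ in
  finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  By \eqref{eq:scaling} we may assume that
  $M_{1+\beta}[g]=M_{1+\beta}[\tilde g]$, and we have to show that
  $g=\tilde g$. Set
  \[
    V:=V[g]-V[\tilde g],\qquad S:=A_\beta[g]+A_\beta[\tilde g].
  \]
  Then $V(0)=0$ by Lemma~\ref{lem:AV}. By \eqref{eq:Amoment} and
  \eqref{eq:basic}, $S$ is admissible and $S\le K\min\{p,p^\beta\}$.
  Both $R[g]$ and $R[\tilde g]$ are bounded by $S^2$, so
  $\abs V+\abs{pV'}\le K(1+p)^{\beta-1}$. Thus $S$ and $V$ satisfy the
  hypotheses of Proposition~\ref{prp:coercive}.

  Subtracting the equations $R=A_\beta^2$ for the two solutions, and
  using Lemma~\ref{lem:AV}, we obtain
  \[
    -p^{2+\beta}V'
    =S\,\big(A_\beta[g]-A_\beta[\tilde g]\big)
    =\frac{p\,S\,\Lambda V}{\Gamma(2-\beta)} .
  \]
  We multiply by $\Gamma(2-\beta)p^{-2-\beta}V$ and integrate:
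  \[
    0=\frac{\Gamma(2-\beta)}2V(0)^2
    =\int V\,\Lambda V\,Sp^{-1-\beta}\,dp
    \ge\frac1{120}\int V^2Sp^{-1-\beta}\,dp .
  \]
  Hence $V=0$, and $R[g]=R[\tilde g]$. By \eqref{eq:Rprime}, $y^2g$ and
  $y^2\tilde g$ have the same Laplace transform, so they are equal.
\end{proof}

\section{Behavior at small sizes}
\label{sec:origin}

In this section $\alpha=\beta\le1/2$. We will need an estimate for the
probability density
\[
  G(s):=\frac{\Gamma(2-2\beta)}{\Gamma(1-\beta)^2}\,
  e^{-(1-\beta)s}(1-e^{-s})^{-\beta}\qquad(s>0),
\]
whose mean we denote by $\sigma$. The proof is the classical crossing
argument for convex orders \cite{KN}.

\begin{lem}
  \label{lem:G}
  For $m>-1/(2\sigma)$ we have
  $\int e^{-ms}G(s)\,ds\le(1+2\sigma m)^{-1/2}$.
\end{lem}

\begin{proof}
  The right hand side is the Laplace transform of the probability
  density $G_0(s):=(2\pi\sigma s)^{-1/2}e^{-s/(2\sigma)}$, which also
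  has mean $\sigma$. As $\beta\le1/2$,
  \[
    \Big(\log\frac G{G_0}\Big)''
    =-\frac1{2s^2}+\frac{\beta}{4\sinh^2(s/2)}<0 .
  \]
  So $\{G>G_0\}$ is a nonempty interval $(s_1,s_2)$. The difference
  $G-G_0$ is orthogonal to $1$ and to $s$, and thus cannot change sign
  only once. Hence $0<s_1<s_2<\infty$.

  Let $L$ be the affine function which agrees with $e^{-ms}$ at $s_1$
  and $s_2$. By convexity, $(e^{-ms}-L)\,G\le(e^{-ms}-L)\,G_0$
  everywhere. Integrating this inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
  Write $A:=A_\beta[g]$ and
  $A_*:=\Gamma(2-2\beta)/(2\Gamma(1-\beta))$, so that
  $h_\lambda=\beta A_*/\Gamma(1-\beta)$. With $p=e^\ell$, define
  \[
    w(\ell):=\frac{A(p)}{A_*\,p^\beta},\qquad
    \psi(\ell):=p^{1-\beta}A'(p).
  \]
  Since $0<pA'\le A\le p^\beta$, both functions are positive and
  bounded, and $w$ is Lipschitz. In Steps 1 and 2 we show that
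  $w(\ell)\to1$ as $\ell\to\infty$.

  \textbf{Step 1: An upper bound.} Inserting $R=A^2$ in \eqref{eq:AR}
  gives
  \[
    w(\ell)=\int_\RR w(\ell+s)^2H(s)\,ds,
    \qquad
    H(s):=\frac{A_*}{\Gamma(2-\beta)}\,k(e^s)\,e^{(\beta-1)s}.
  \]
  The function $H$ is positive and decays exponentially at
  $\pm\infty$. Its integral is $1$, as one sees by applying
  \eqref{eq:AR} to the function $y^{-1-2\beta}$, for which
  \[
    A_\beta=\frac{\Gamma(1-\beta)}\beta\,p^\beta,
    \qquad R=\frac{\Gamma(2-2\beta)}{2\beta}\,p^{2\beta}.
  \]
  A translation by $s$ changes $\int_0^Lw^2$ by at most
  $\abs s\sup w^2$. Therefore
  \begin{equation}
    \label{eq:upper}
    \int_0^L(w^2-w)\,d\ell\le K\qquad\text{for all }L>0 .
  \end{equation}

  \textbf{Step 2: A lower bound.} From \eqref{eq:Rprime},
  \[
    A'(p)=\int y^{1+\beta}e^{-py}g(y)\,dy
    =\frac1{\Gamma(1-\beta)}\int_p^\infty(q-p)^{-\beta}R'(q)\,\frac{dq}q .
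  \]
  With $R'=2AA'$ and $q=pe^s$, this becomes
  \begin{equation}
    \label{eq:psi}
    \psi(\ell)=\int G(s)\,(w\psi)(\ell+s)\,ds .
  \end{equation}
  By the binomial series, $G(s)=\sum_{j\ge0}d_je^{-r_js}$, where
  $r_j:=1-\beta+j$, $d_j>0$ and $\sum_jd_j/r_j=1$. Set
  \[
    \psi_j(\ell):=\int e^{-r_js}(w\psi)(\ell+s)\,ds,
    \qquad E:=\sum_{j\ge0}d_j\psi_j^2 .
  \]
  Then $0<\psi_j\le K/r_j$ and $\psi_j'=r_j\psi_j-w\psi$, and
  \eqref{eq:psi} reads $\psi=\sum_jd_j\psi_j$. So $E$ is positive and
  bounded, and
  \begin{equation}
    \label{eq:E}
    \frac12E'=\sum_jd_jr_j\psi_j^2-w\psi^2 ,
  \end{equation}
  the differentiated series being uniformly convergent.

  At a given $\ell$, take $m:=(w^2-1)/(2\sigma)$. Lemma~\ref{lem:G}
  gives $\int e^{-ms}G\le1/w$. In particular this integral is finite,
  so $r_j+m>0$ for all $j$, and $\sum_jd_j/(r_j+m)\le1/w$. By the
  Cauchy--Schwarz inequality,
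  \[
    w\psi^2
    \le w\sum_j\frac{d_j}{r_j+m}\ \sum_jd_j(r_j+m)\psi_j^2
    \le\sum_jd_jr_j\psi_j^2+mE .
  \]
  Together with \eqref{eq:E}, this shows that
  $w^2-1\ge-\sigma(\log E)'$. Since $E$ is bounded above,
  \begin{equation}
    \label{eq:lower}
    \int_0^L(w^2-1)\,d\ell\ge-K\qquad\text{for all }L>0 .
  \end{equation}

  Now $(w-1)^2=2(w^2-w)-(w^2-1)$. By \eqref{eq:upper} and
  \eqref{eq:lower}, $(w-1)^2$ is integrable on $(0,\infty)$. As $w$ is
  Lipschitz, it tends to $1$. In other words,
  \begin{equation}
    \label{eq:Alimit}
    \lim_{p\to\infty}p^{-\beta}A(p)=A_* .
  \end{equation}

  \textbf{Step 3: A pointwise bound.} For $\lambda<1$ the bound in this
  step is contained in \cite{NV}; we give a short proof which covers
  $\lambda=1$. Set $N(y):=y^{1+\beta}g(y)$ and
  $F(y):=\int_y^\infty x^\beta g(x)\,dx$. Then \eqref{eq:profile} reads
  \begin{equation}
    \label{eq:NF}
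    y^{1-\beta}N(y)=2\int_0^yN(x)F(y-x)\,dx .
  \end{equation}
  From $1-e^{-s}\ge\frac12\min\{1,s\}$ and $A(1/y)\le y^{-\beta}$ we
  get $F(y)\le2y^{-\beta}$ and $\int_0^1N\le2$. We write \eqref{eq:NF}
  at $y=1$, and use it once more to estimate $N(x)$ for $1/2<x<1$:
  \[
    N(1)\le8\int_0^{1/2}N
    +32\int_0^1N(z)\int_z^1(1-x)^{-\beta}(x-z)^{-\beta}\,dx\,dz .
  \]
  The inner integral is at most $\pi$, so $N(1)$ is bounded by an
  absolute constant. The same bound holds for every $g^r$, and
  therefore $y^{1+\lambda}g(y)\le K$ for all $y>0$.

  \textbf{Step 4: The limit.} Let $N_r,F_r$ be the functions of Step 3
  for $g^r$. Both are bounded by $Ky^{-\beta}$, and their Laplace
  transforms are $A_\beta[g^r]'$ and $A_\beta[g^r]/p$. By
  \eqref{eq:Alimit},
  \[
    A_\beta[g^r](p)=r^\beta A(p/r)\to A_*p^\beta\qquad(r\to0),
  \]
  and by concavity the derivatives converge too. The continuity theorem
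  for Laplace transforms \cite[XIII.1]{Fel} shows that
  $N_r\to h_\lambda y^{-\beta}$ and
  $F_r\to(h_\lambda/\beta)y^{-\beta}$ vaguely. Hence
  $y^\beta N_r\to h_\lambda$ weakly-$*$ in $L^\infty(0,1)$. The
  convergence of $F_r$ is pointwise, as these functions are monotone.
  By dominated convergence, $x^{-\beta}F_r(1-x)$ converges in
  $L^1(0,1)$. We may thus pass to the limit in \eqref{eq:NF} at $y=1$:
  \[
    r^{1+\lambda}g(r)=N_r(1)\ \longrightarrow\
    \frac{2h_\lambda^2}\beta\int_0^1x^{-\beta}(1-x)^{-\beta}\,dx
    =h_\lambda . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  A profile of mass $\rho$ exists by \cite{FL05} and
  \eqref{eq:scaling}. If $g$ and $\tilde g$ are two of them, then
  $\tilde g=g^r$ for some $r$, by Lemma~\ref{lem:moment} and
  Theorem~\ref{thm:unique}. Since $M_1[g^r]=r^{\lambda-1}\rho$, we must
  have $r=1$. The limit \eqref{eq:limit} is given by
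  Theorem~\ref{thm:origin}.
\end{proof}

\section{Global convergence}
\label{sec:global}

We return to the general kernel \eqref{eq:kernel}. In self-similar
variables, the weight $\omega$ produces decay for $\eta<p<1$ and
growth for $p>1$. The growth has to be compensated by the dissipation
in Proposition~\ref{prp:dissipation}, and for this we need a lower
bound on the profile which does not degenerate as $\lambda\to0$.

\begin{lem}
  \label{lem:z0}
  There is an absolute constant $z_0\in(0,1)$ such that, for every
  kernel \eqref{eq:kernel} with $\lambda\le1/4$ and every profile $g$
  of mass $1$,
  \[
    A_\beta[g](p)\ge z_0\,p^\alpha\qquad(p\ge1).
  \]
\end{lem}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
  We take
  \[
    \epsilon:=z_0/8,\qquad
    \lambda_0:=\min\{\epsilon/32,\ \gamma_0(\epsilon)\}.
  \]
  The scaling \eqref{eq:scaling} maps solutions of \eqref{eq:coag} to
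  solutions and commutes with \eqref{eq:change}, so we may assume
  $\rho=1$. Let $g_*$ be any profile of mass $1$, and set
  \[
    U(\tau,p):=\frac{B[g(\tau)](p)}p,\qquad
    U_*(p):=\frac{B[g_*](p)}p,\qquad u:=U-U_* .
  \]

  \textbf{Step 1: The equation for $u$.} Taking $\phi=b_p$ in
  \eqref{eq:weak} gives $\partial_tB[f]=-A_\alpha[f]A_\beta[f]$. In the
  variables \eqref{eq:change}, this is
  \begin{equation}
    \label{eq:U}
    \partial_\tau U+p\,\partial_pU=-\frac1p\,A_\alpha[g]\,A_\beta[g].
  \end{equation}
  By Lemma~\ref{lem:basic}, $U_*$ is a stationary solution of the same
  equation. We subtract the two equations and use Lemma~\ref{lem:AT}:
  \begin{equation}
    \label{eq:u}
    \partial_\tau u+p\,\partial_pu=-Z_\alpha T_\alpha u-Z_\beta T_\beta u ,
  \end{equation}
  where
  \[
    Z_\alpha:=\frac{A_\beta[g]+A_\beta[g_*]}{2p^\alpha},
    \qquad
    Z_\beta:=\frac{A_\alpha[g]+A_\alpha[g_*]}{2p^\beta}.
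  \]

  \textbf{Step 2: A priori bounds.} By \eqref{eq:Amoment},
  $A_\gamma\le p^{1-\gamma}$ for both $g$ and $g_*$. So
  $Z_\alpha,Z_\beta\le p^{1-\lambda}\le p^{3/4}$ for $p\le1$.
  Integrating \eqref{eq:U} along characteristics, we get
  \[
    0\le1-U(\tau,p)\le d(pe^{-\tau})+\frac{p^{1-\lambda}}{1-\lambda},
    \qquad
    0\le1-U_*(p)\le\frac{p^{1-\lambda}}{1-\lambda},
  \]
  where $d(p):=1-U(0,p)$ is increasing and $d(0+)=0$. Hence
  \begin{equation}
    \label{eq:smallp}
    \abs{u(\tau,p)}\le d(pe^{-\tau})+2p^{3/4}\qquad(p\le1).
  \end{equation}

  Next, $B[f(t)]$ is nonincreasing in $t$, and therefore so is
  $M_\lambda[f(t)]=\kappa_\lambda\int B[f(t)](q)q^{-1-\lambda}\,dq$.
  Thus $M_\lambda[g(\tau)]$ is locally bounded in $\tau$, and
  \eqref{eq:Amoment} gives
  \begin{equation}
    \label{eq:largep}
    A_\alpha\le Kp^\beta,\qquad A_\beta\le Kp^\alpha,\qquad
    \abs{p\,\partial_pU}\le U\le\min\{1,Kp^{\lambda-1}\},
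  \end{equation}
  locally uniformly in $\tau$. The bounds \eqref{eq:largep} also hold
  for $g_*$, by \eqref{eq:basic} and $U_*(p)=\int_p^\infty Rq^{-2}\,dq$.
  So Proposition~\ref{prp:dissipation} applies to both terms on the
  right of \eqref{eq:u}.

  \textbf{Step 3: The energy estimate.} For $0<\eta<1$, let
  $I_\eta(\tau):=\int\omega u^2\,dp/p$, with $\omega$ as in
  \eqref{eq:omega}. After the substitution $p\mapsto pe^\tau$, the
  bounds of Step 2 allow us to differentiate under the integral sign.
  Using \eqref{eq:u} and Proposition~\ref{prp:dissipation},
  \[
    \frac12I_\eta'
    \le\int\Big(\frac{p\,\omega'}{2\omega}
    -\frac{Z_\alpha+Z_\beta}4+8\lambda\Big)\,\omega u^2\,\frac{dp}p .
  \]
  Here $8\lambda\le\epsilon/4$. For $p>1$ we have
  $p\omega'/\omega=\epsilon$, and $Z_\alpha\ge z_0/2=4\epsilon$ by
  Lemma~\ref{lem:z0}. For $\eta<p<1$ we have
  $p\omega'/\omega=-\epsilon$. In both ranges the bracket is at most
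  $-\epsilon/4$, while for $p<\eta$ it is at most
  $-\epsilon/4+\epsilon$. Since
  $\int_0^\eta\omega\,dp/p=\eta^{-\epsilon}/\epsilon$, we deduce from
  \eqref{eq:smallp} that
  \begin{equation}
    \label{eq:energy}
    I_\eta'\le-\frac\epsilon2I_\eta
    +2\eta^{-\epsilon}\big(d(\eta e^{-\tau})+2\eta^{3/4}\big)^2 .
  \end{equation}

  \textbf{Step 4: Conclusion.} By \eqref{eq:energy},
  $\limsup_{\tau\to\infty}I_\eta(\tau)\le16\,\eta^{3/2-\epsilon}/\epsilon$.
  Since $\omega\ge1$ on $[\eta,\infty)$ and $\eta$ is arbitrary,
  $u(\tau,\cdot)\to0$ in $L^2_{\mathrm{loc}}(0,\infty)$. As
  $\abs{p\,\partial_pu}\le1$, the convergence is also pointwise. By
  concavity, $B[g(\tau)]'\to B[g_*]'$ pointwise. These are the Laplace
  transforms of the probability measures $yg(\tau,dy)$ and
  $yg_*(y)\,dy$, so the former converge narrowly to the latter. The
  limit has no atoms, and hence the distribution functions converge
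  uniformly. This proves \eqref{eq:conv} with $g_*$ in place of
  $g_\rho$.

  The assumption on $M_\lambda$ was only used to obtain
  \eqref{eq:largep}. The argument therefore applies also when $g(\tau)$
  is a second profile of mass $1$, independent of $\tau$, and shows
  that this profile equals $g_*$.

  Finally, if $M_2[f(0)]<\infty$, then $d(p)\le\frac12M_2[f(0)]\,p$. By
  \eqref{eq:smallp} and \eqref{eq:largep}, $\norm{f(0)-g_*}_\epsilon$ is
  finite. The last term in \eqref{eq:energy} tends to $0$ as
  $\eta\to0$, uniformly in $\tau$, and $I_\eta(\tau)$ increases to
  $\norm{g(\tau)-g_*}_\epsilon^2$. Integrating \eqref{eq:energy} and
  letting $\eta\to0$ gives \eqref{eq:rate}.
\end{proof}

It remains to prove the lower bound. The proof uses two differential
inequalities, which are a rigorous substitute for the Lotka--Volterra
system found formally in \cite{MNV} between the peaks of the profile.

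\begin{proof}[Proof of Lemma~\ref{lem:z0}]
  We regard
  \[
    z:=p^{-\alpha}A_\beta,\qquad
    \tilde z:=p^{-\beta}A_\alpha,\qquad
    \varphi:=p^{1-\lambda}B'(p)
  \]
  as functions of $\ell=\log p$, and denote $d/d\ell$ by a dot. By
  \eqref{eq:basic}, $z,\tilde z\le1$ and $R\le p^\lambda$. Since
  $B'\le B/p=\int_p^\infty Rq^{-2}\,dq$, we also have $\varphi\le4/3$.

  \textbf{Step 1: The bound at $p=1$.} The mass is
  $1=\int Rq^{-2}\,dq$, and $R\le\min\{q^{2-\lambda},q^\lambda\}$. So
  each of the ranges $q<1/16$ and $q>16$ contributes at most $1/6$. In
  between we use $R\le q^\beta A_\beta(q)\le\max\{1,q^2\}A_\beta(1)$,
  which bounds the remaining contribution by $30A_\beta(1)$. Hence
  $z(0)=A_\beta(1)\ge1/45$.

  \textbf{Step 2: Comparison of $z$ and $\tilde z$.} We have
  $z=\int(py)^{-\alpha}y^\lambda b_p\,g$ and
  $\tilde z=\int(py)^{-\beta}y^\lambda b_p\,g$. By the Cauchy--Schwarz
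  inequality, and since $-1/2\le\alpha-2\beta\le-\beta$,
  \[
    \tilde z^2\le z\int(py)^{\alpha-2\beta}y^\lambda b_p\,g
    \le z\Big(\tilde z+\int_0^{1/p}(py)^{1/2}y^\lambda g\,dy\Big).
  \]
  For $x>0$ we have $\int_x^\infty g\le4R(1/x)\le4x^{-\lambda}$. A
  dyadic decomposition then bounds the last integral by
  $4\cdot2^\lambda\sum_{j\ge0}2^{-j/2}<19$. Therefore
  $\tilde z^2\le20z$.

  \textbf{Step 3: Differential inequalities.} Let $\nu:=-pB''/B'>0$.
  H\"older's inequality for the measure $ye^{-py}g(y)\,dy$ gives
  \begin{equation}
    \label{eq:holder}
    A_\gamma'\le(B')^{1-\gamma}(-B'')^\gamma=B'\,(\nu/p)^\gamma
    \qquad(\gamma=\alpha,\beta).
  \end{equation}
  Differentiating $R=A_\alpha A_\beta$ and using $R'=\nu B'$, we obtain
  $\nu\le z\nu^\alpha+\tilde z\nu^\beta$. This implies $\nu\le3$, so
  that $\nu^\alpha,\nu^\beta\le2$. Then, by Step 2,
  $\nu\le2(z+\tilde z)\le11\sqrt z$.

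  Now $\dot\varphi/\varphi=1-\lambda-\nu$ and
  $\dot z=-\alpha z+p^{1-\alpha}A_\beta'$. Using \eqref{eq:holder}
  again, we arrive at
  \begin{equation}
    \label{eq:LV}
    -\alpha z\le\dot z\le-\alpha z+2\varphi,
    \qquad
    \frac{\dot\varphi}\varphi\ge\frac34-11\sqrt z .
  \end{equation}

  \textbf{Step 4: Final estimate.} Put $\delta:=1/2000$, and suppose
  that $z(\ell_2)<\delta$ for some $\ell_2>0$. By Step 1 there is a
  last point $\ell_1<\ell_2$ at which $z(\ell_1)=\delta$. On
  $[\ell_1,\ell_2]$ we have $\dot\varphi/\varphi\ge1/2$. As
  $\varphi\le4/3$,
  \begin{equation}
    \label{eq:length}
    \ell_2-\ell_1\le2\log\frac{4}{3\varphi(\ell_1)} .
  \end{equation}

  Let $\ell_0$ be the last point in $(-\infty,\ell_1]$ at which
  $4\varphi\ge\alpha z$. There is such a point: otherwise $z$ would be
  decreasing on $(-\infty,\ell_1]$ by \eqref{eq:LV}, whereas
  $z\le p^{1-\lambda}\to0$ as $\ell\to-\infty$. On $(\ell_0,\ell_1)$ we
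  have $\dot z\le-\alpha z/2$. Consequently
  \[
    \varphi(\ell_0)\ge\frac{\alpha z(\ell_0)}4\ge\frac{\alpha\delta}4,
    \qquad
    \int_{\ell_0}^{\ell_1}\sqrt z\,d\ell\le\frac4\alpha ,
  \]
  and \eqref{eq:LV} gives
  $\varphi(\ell_1)\ge\frac14\alpha\delta\,e^{-44/\alpha}$. Inserting
  this in \eqref{eq:length}, and recalling that $\alpha\le1/8$,
  \[
    \alpha(\ell_2-\ell_1)\le88+2\alpha\log\frac{16}{3\alpha\delta}\le91 .
  \]
  Since $\dot z\ge-\alpha z$, we conclude that
  $z(\ell_2)\ge\delta e^{-91}$. The lemma thus holds with
  $z_0:=\delta e^{-91}$.
\end{proof}

\end{document}
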